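\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{con}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ak}{\mathbf{a}}
\newcommand{\hk}{\mathbf{h}}
\newcommand{\lk}{\mathbf{l}}
\newcommand{\yk}{\mathbf{y}}
\renewcommand{\phi}{\varphi}

\title[Karpenko's conjecture for spin groups and duality]
{Counter-examples to a conjecture of Karpenko for spin groups via duality}
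\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spin groups; generic torsors; orthogonal grassmannians; Chow rings; Grothendieck rings; Steenrod operations.
{\em Mathematical Subject Classification (2010):} 20G15; 14C25; 16E20}


\begin{document}

\begin{abstract}
The Chow ring of a smooth variety maps onto the graded ring of the topological filtration on its Grothendieck ring. Karpenko conjectured that this map is bijective for generically twisted flag varieties. Baek and Devyatov showed that the conjecture fails for $\Spin(2n+1)$ whenever $n\geq 8$ is a power of $2$. In this note, we give a short proof of their theorem in arbitrary characteristic. An element of the kernel is obtained from the duality involution of the Grothendieck ring, which reduces the $K$-theoretic part of the proof to the divisibility of one integer.
\end{abstract}

\maketitle

\tableofcontents

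\section{Introduction}

Let $X$ be a smooth variety with Chow ring $\CH(X)$ and Grothendieck ring $K(X)$. The coherent sheaves supported in codimension at least $i$ generate the term $K(X)^{(i)}$ of the topological filtration. Taking structure sheaves of subvarieties defines a surjective ring homomorphism
\begin{equation}\label{eq:phi}
\phi:\CH(X)\to GK(X):=\bigoplus_{i\geq 0}K(X)^{(i)}/K(X)^{(i+1)},
\end{equation}
which commutes with Chern classes and has torsion kernel.

Let $G$ be a split semisimple group and let $E$ be a generic $G$-torsor, that is, the generic fiber of $\GL(V)\to\GL(V)/G$ for a faithful representation $V$. Karpenko \cite{Kar2017a} proposed the following.

\begin{con}\label{conjecture}
The map $\phi$ is injective for $X=E/P$, where $P\subset G$ is a Borel subgroup or, equivalently, any special parabolic subgroup.
\end{con}

The conjecture is true, for instance, for simple groups of types $A$ and $C$ and for special orthogonal groups (see \cite{Kar2017}, \cite{Kar2017a}). For $G=\Spin(2n+1)$, one can take for $X$ the maximal orthogonal grassmannian of the quadratic form given by $E$. Here the conjecture is true for $n\leq 5$ \cite{Kar2018}. Yagita \cite{Yagita} found the first counter-examples, for $n=8,9$. Proofs in arbitrary characteristic were given by Karpenko \cite{Kar2020} for $n=8$ and by Baek and Karpenko \cite{BK} for $n=9,10$. More recently, Petrov, Wohlschlager and Zolotarev \cite{PWZ} added the values $n=7,13,14,15$ in characteristic $0$, using computer calculations in truncated Brown--Peterson cohomology. The subject of this note is the infinite family due to Baek and Devyatov.

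\begin{thm}[{\cite[Theorem 1.3]{BD}}]\label{mainthm}
Suppose that $n\geq 8$ is a power of $2$. Let $q$ be a generic quadratic form of dimension $2n+1$ with trivial discriminant and Clifford invariant, in any characteristic, and let $X$ be the variety of its $n$-dimensional totally isotropic subspaces. Then $\phi:\CH(X)\to GK(X)$ has nonzero kernel.
\end{thm}

The proof in \cite{BD} computes with $K$-theoretic Schubert classes in the Rees ring of the topological filtration, modulo high powers of an ideal. It relies on relations derived from a $K$-theoretic Pieri formula. The proof below needs no relations in the Grothendieck ring, and it treats all $n\geq 8$ together. Its only combinatorial step is a short computation in an exterior algebra (Proposition \ref{prop:odd}).

Let us outline the argument. Write $\bar X$ for $X$ over an algebraic closure, $c_i$ for the Chern classes of the dual tautological bundle, and $e$ for the divisor class with $2e=c_1$. The classes $c_2$ and $c_4$ are congruent modulo $2$ to classes $\tau_2$ and $\tau_4$ that vanish on $\bar X$. For a suitable monomial $w$ in the $c_i$, we set
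\begin{equation*}
z=\tau_2\,\tau_4\,e^{\frac{n^2}{4}-1}w\in\CH_4(X)
\end{equation*}
and take for $x\in\CH_3(X)$ an integral representative of the first Steenrod square of $z$.

The factors $\tau_2$ and $\tau_4$ are used twice. First, they force the $K$-theoretic lift of $z$ to have dimension at most $2$ on $\bar X$. The difference between this lift and its dual represents $\phi(x)$, and by parity it is an integer multiple of a single class of dimension $1$. A crude estimate shows that this integer is divisible by the index of $X$, so $\phi(x)=0$. Second, we detect $x$ by applying a derivation in the Steenrod algebra and taking the degree. Only the terms in which both $\tau_2$ and $\tau_4$ have been differentiated contribute, so the action of the Steenrod operations on $w$ plays no role.

Several ingredients come from earlier work. Detecting a $3$-cycle by a Steenrod operation and the index is the method of \cite{Kar2020}, which builds on \cite{Yagita} and is also used in \cite{BK} and \cite{BD}. The exponent $\frac{n^2}{4}-1$ is that of \cite{BD}. The study of powers of $e$ through the subring generated by the $c_i$ goes back to Totaro \cite{Totaro}, and, as in \cite{BD}, we quote his value of the index. The relation between duality and the first Steenrod square is developed by Haution in \cite{Haution}; we prove the elementary case that we need.

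Throughout, except in the final Remark \ref{rem:other} on other values of $n$, we fix
\begin{equation*}
n=2^v\geq 8,\qquad k=2v-2\geq 4,\qquad N=2^k-1=\tfrac{n^2}{4}-1,\qquad d=\tfrac{n(n+1)}{2}.
\end{equation*}
The symbol $[a,b]$ stands for the possibly empty set of integers $i$ with $a\leq i\leq b$.

\section{Grothendieck and Chow rings of orthogonal grassmannians}

Let $X$ be as in Theorem \ref{mainthm} and let $F$ be its field of definition. We have $\dim X=d$. The index $\ind X$ is the positive generator of the image of $\deg:\CH_0(X)\to\Z$. It coincides with the torsion index of $\Spin(2n+1)$, so by \cite[Theorem 0.1]{Totaro}
\begin{equation}\label{eq:index}
\ind X=2^{n-k}.
\end{equation}

\subsection{Grothendieck ring of orthogonal grassmannians}

Since $q$ has trivial Clifford invariant, $K(X)$ does not change under field extensions \cite{Panin}. We identify it with $K(\bar X)$. The two topological filtrations are related by
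\begin{equation}\label{eq:transfer}
\ind X\cdot K(\bar X)^{(i)}\subset K(X)^{(i)}\subset K(\bar X)^{(i)}.
\end{equation}
Indeed, $q$ splits over the residue field $L$ of any closed point of $X$, so that $K(X_L)^{(i)}=K(\bar X)^{(i)}$, and the push-forward $K(X_L)^{(i)}\to K(X)^{(i)}$ is multiplication by $[L:F]$.

As $\bar X$ is cellular, $\CH(\bar X)$ is torsion-free and the Chern character
\begin{equation*}
\ch=\textstyle\sum_j\ch_j:K(\bar X)\to\CH(\bar X)\otimes\Q
\end{equation*}
is an injective ring homomorphism. The components $\ch_j$ with $j<i$ vanish on $K(\bar X)^{(i)}$, and $\ch_i$ induces an isomorphism $GK^i(\bar X)\to\CH^i(\bar X)$ inverse to $\phi$ (see \cite[Chapter 15]{Fulton}).

Let $\ak\mapsto\ak^\vee$ be the ring involution given by dualizing vector bundles, and put
\begin{equation*}
\partial_i\ak=(-1)^i\ak^\vee-\ak.
\end{equation*}
Since $\ch_j(\ak^\vee)=(-1)^j\ch_j(\ak)$, for $\ak\in K(\bar X)^{(i)}$ we have
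\begin{equation}\label{eq:parity}
\ch(\partial_i\ak)=-2\big(\ch_{i+1}(\ak)+\ch_{i+3}(\ak)+\cdots\big).
\end{equation}
In particular, $\partial_i\ak\in K(\bar X)^{(i+1)}$, and hence $2\ch_{i+1}(\ak)\in\CH^{i+1}(\bar X)$.

\subsection{Chow ring of orthogonal grassmannians}

Let $\cT$ be the tautological bundle of rank $n$ on $X$. By \cite[\S 86]{EKM}, there are classes $e_i\in\CH^i(\bar X)$ with $c_i(\cT^\vee)=2e_i$ such that the square-free monomials in $e_1,\ldots,e_n$ form a $\Z$-basis of $\CH(\bar X)$. The product $p=e_1\cdots e_n$ is the class of a point, and, with $e_i=0$ for $i>n$,
\begin{equation}\label{eq:erelation}
e_i^2=(-1)^{i+1}e_{2i}+2\sum_{j=1}^{i-1}(-1)^{j+1}e_{i-j}e_{i+j}.
\end{equation}
The class $e_1$ is the first Chern class of a line bundle $\cL$ defined on $X=E/P$, because the spin group is simply connected and so every line bundle on $\bar X$ comes from a character of $P$.

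The group $\CH^{d-1}(\bar X)$ is generated by $l=e_2\cdots e_n$. There is an element
\begin{equation}\label{eq:line}
\lk\in K(\bar X)^{(d-1)}\quad\text{with}\quad\ch(\lk)=l.
\end{equation}
To see this, start with any $\lk\in K(\bar X)^{(d-1)}$ such that $\ch_{d-1}(\lk)=l$. The variety $\bar X$ is cut out in the ordinary grassmannian by a regular section of $\operatorname{Sym}^2\cT^\vee$, so its tangent bundle has first Chern class $\big((2n+1)-(n+1)\big)c_1(\cT^\vee)=2ne_1$. By Riemann--Roch, $\deg\ch_d(\lk)=\chi(\lk)-n$. This is an integer, so it can be made zero by subtracting from $\lk$ a multiple of the class of a point.

\subsection{Duality and Steenrod operations on Chern classes}

Consider the graded polynomial ring
\begin{equation*}
R=\Z[e,c_1,\ldots,c_n]\subset\Z[e,t_1,\ldots,t_n],
\end{equation*}
where $e,t_1,\ldots,t_n$ are independent variables of degree $1$ and $c_i$ is the $i$th elementary symmetric polynomial in $t_1,\ldots,t_n$. Thus $c_0=1$ and $c_i=0$ for $i>n$. We evaluate $f\in R$ in $\CH(X)$ or $\CH(\bar X)$ by $e\mapsto c_1(\cL)$ and $c_i\mapsto c_i(\cT^\vee)$, and keep the letter $f$ for the value. The same rule with $K$-theoretic Chern classes, where a line bundle $M$ has first Chern class $1-[M^\vee]$, gives an element $f_K\in K(X)$. If $f$ is homogeneous of degree $i$, then $f_K$ lies in $K(X)^{(i)}$ and represents $\phi(f)$.

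For $j\geq 1$, let $D_j$ be the derivation of $\Z[e,t_1,\ldots,t_n]$ sending each variable $h$ to $h^{j+1}$. It preserves $R$, and we apply it only to polynomials, before evaluation. In terms of the power sums $s_r=t_1^r+\cdots+t_n^r$, we have $D_jc_i=\sum_{r=1}^{i}(-1)^{r-1}c_{i-r}s_{j+r}$. Newton's identities therefore give, for $i\geq 1$,
\begin{equation}\label{eq:newton}
D_jc_i\equiv(-1)^j(i+j)\,c_{i+j}\mod (c_1,\ldots,c_n)^2\quad\text{in }\Z[c_1,\ldots,c_n].
\end{equation}

\begin{lemma}\label{lem:operations}
Let $f\in R$ be homogeneous of degree $i$.
\begin{enumerate}
\item[($a$)] $\partial_if_K\equiv(D_1f)_K \mod K(X)^{(i+2)}$.
\item[($b$)] If $f$ is divisible by $2$ in $\CH(X)$, then so is $D_3f$.
\end{enumerate}
\end{lemma}
\begin{proof}
($a$) For a line bundle $M$, the nilpotent class $\hk=1-[M^\vee]$ satisfies $-\hk^\vee=\hk+\hk^2+\hk^3+\cdots$. By the splitting principle, $(-1)^if_K^\vee$ is computed by substituting $h+h^2+h^3+\cdots$ for each variable $h\in\{e,t_1,\ldots,t_n\}$ in $f$. The result is $f+D_1f$ plus homogeneous elements of $R$ of degree at least $i+2$.

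($b$) We use the cohomological Steenrod operations $S^j$ on $\Ch=\CH/2$ of smooth varieties (see \cite[\S 61]{EKM}, and \cite{Primozic} in characteristic $2$). They commute with pull-backs, their sum $S=\mathrm{id}+S^1+S^2+\cdots$ is a ring homomorphism, and $S(h)=h+h^2$ for $h\in\Ch^1$. In the Cartan formulas for $S^1S^2(ab)$ and for $S^2S^1(ab)$, the mixed terms are the same, namely
\begin{equation*}
S^2a\cdot S^1b+S^1a\cdot S^2b+S^1S^1a\cdot S^1b+S^1a\cdot S^1S^1b.
\end{equation*}
Hence the Milnor operation $Q=S^1S^2+S^2S^1$ is a derivation. Moreover, $Q(h)=S^2(h^2)=h^4$ for $h\in\Ch^1$. By the splitting principle, $Q$ sends the class of $f$ in $\Ch(X)$ to the class of $D_3f$.
\end{proof}

\section{Congruence relations for split orthogonal grassmannians}

All computations in this section take place in $\CH(\bar X)$, where $e=e_1$ and $c_i=2e_i$. Let $C\subset\CH(\bar X)$ be the subring generated by $c_1,\ldots,c_n$, and let $C_+$ be its part of positive degree. By (\ref{eq:erelation}),
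\begin{equation}\label{eq:crelation}
c_i^2=2\sum_{j=1}^{i}(-1)^{j+1}c_{i-j}c_{i+j}.
\end{equation}
Applying this relation to a monomial preserves the degree and increases the sum of the squares of the indices, so the process terminates. Hence the square-free monomials $c(I)=\prod_{i\in I}c_i$, for $I\subset[1,n]$, span $C$. They are linearly independent because the corresponding monomials in the $e_i$ are. Therefore,
\begin{equation}\label{eq:exterior}
C\cap\CH^d(\bar X)=2^n\Z\cdot p\quad\text{and}\quad C/2C=(\Z/2\Z)[c_1,\ldots,c_n]/(c_1^2,\ldots,c_n^2).
\end{equation}
We call $|I|$ the \emph{length} of $c(I)$. Length defines a second grading on $C/2C$.

The operation $\gamma(a)=a^2/2$ on $\CH(\bar X)\otimes\Q$ satisfies
\begin{equation}\label{eq:gamma}
\gamma(a\pm b)=\gamma(a)\pm ab+\gamma(b),\qquad\gamma(ab)=2\gamma(a)\gamma(b).
\end{equation}
Together with (\ref{eq:crelation}), this shows that $\gamma(C_+)\subset C_+$. As $\gamma(a+2b)=\gamma(a)+2ab+4\gamma(b)$, the operation descends to $C_+/2C_+$. There it vanishes on every monomial of length at least $2$, and also on $c_n$.

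\begin{lemma}\label{lem:denominators}
We have $2e^{2^j}\in C$ for all $j\geq 0$, and $8\CH^i(\bar X)\subset C$ for all $i\leq 9$.
\end{lemma}
\begin{proof}
The elements $u_j=2e^{2^j}$ satisfy $u_0=c_1$ and $u_{j+1}=\gamma(u_j)$, which proves the first statement. The second holds because a square-free monomial in $e_1,\ldots,e_n$ of degree less than $1+2+3+4$ has at most three factors.
\end{proof}

Put $I_0=[\frac n4+1,\frac n2-2]$, a set with $\frac n4-2$ elements, and
\begin{equation}\label{eq:w}
B=\{3,7\}\cup\{1,2,4,\ldots,2^v\}\cup I_0\cup\{n-i\mid i\in I_0\},\qquad w=c\big([1,n]\setminus B\big).
\end{equation}
The four sets forming $B$ are pairwise disjoint. Indeed, the last two lie strictly between $\frac n4$ and $\frac n2$ and between $\frac n2$ and $n$, respectively. They avoid $3$ and $7$ because $I_0$ is empty for $n=8$, equals $\{5,6\}$ for $n=16$, and consists of numbers greater than $8$ for $n\geq 32$.

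\begin{prop}\label{prop:odd}
The monomial $e^Nc_3c_7w$ has degree $d$, and its value in $\CH(\bar X)$ is an odd multiple of $2^{n-k}p$.
\end{prop}
\begin{proof}
We compute $2^ke^N=u_0u_1\cdots u_{k-1}$ in $C/2C$, where $u_j=2e^{2^j}$ as above. If $u_j$ equals $c_{2^j}$ plus terms of length at least $2$, then by (\ref{eq:gamma}) $u_{j+1}$ equals $\gamma(c_{2^j})$ plus terms of length at least $3$. So (\ref{eq:crelation}) and induction give
\begin{equation}\label{eq:uj}
u_j=c_{2^j}+\sum_{0<i<2^{j-1}}c_ic_{2^j-i}+(\text{terms of length}\geq 3)\quad\text{for }j\in[0,v].
\end{equation}

Let $\sigma_r$ be the $r$th elementary symmetric polynomial in the monomials occurring in $u_v$, so that $\sigma_1=u_v$. These monomials have square zero. The only one of length $1$ is $c_n$, so $\gamma$ vanishes on all of them and on their products. It follows that
\begin{equation*}
\gamma(\sigma_r)=\tfrac12\tbinom{2r}{r}\sigma_{2r},\qquad\sigma_{r-1}\sigma_r=\tbinom{2r-1}{r}\sigma_{2r-1}.
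\end{equation*}
The two coefficients are equal, and they are odd if $r$ is a power of $2$. Thus $u_{v+j}=\sigma_{2^j}$ for $j\geq 0$, and
\begin{equation*}
2^ke^N=u_0\cdots u_{v-1}\cdot\sigma_1\sigma_2\sigma_4\cdots\sigma_{n/8}=u_0\cdots u_{v-1}\cdot\sigma_{n/4-1}.
\end{equation*}
By (\ref{eq:uj}), the shortest products in $\sigma_{n/4-1}$ consist of $c_n$ and $\frac n4-2$ monomials $c_ic_{n-i}$. Hence the component of $2^ke^N$ of length $v+\frac n2-3$ is
\begin{equation*}
\prod_{j=0}^{v}c_{2^j}\cdot\sum_{I}\prod_{i\in I}c_ic_{n-i},
\end{equation*}
where $I$ runs over the subsets of $[1,\frac n2-1]$ with $\frac n4-2$ elements. The nonzero terms of this expression are distinct monomials. Taking $I=I_0$, we see that $c(B)$ occurs in $2^ke^Nc_3c_7$.

Any other square-free monomial of the same degree as $c(B)$ has a factor in common with $w$, so its product with $w$ vanishes in $C/2C$. Therefore $2^ke^Nc_3c_7w\equiv c_1\cdots c_n=2^np$ modulo $2C$, and the statement follows from (\ref{eq:exterior}).
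\end{proof}

\section{Proof of Theorem \ref{mainthm}}

The relations (\ref{eq:erelation}) for $i=1,2$ read $e_2=e_1^2$ and $e_4=2e_1e_3-e_2^2$. They show that the polynomials
\begin{equation*}
\tau_2=c_2-2e^2,\qquad\tau_4=c_4-2ec_3+2e^4
\end{equation*}
vanish in $\CH(\bar X)$. With $w$ as in (\ref{eq:w}), define the following elements of $R$:
\begin{equation}\label{eq:x}
g=e^Nw,\qquad z=\tau_2\tau_4\,g,\qquad x=D_1z.
\end{equation}
By Proposition \ref{prop:odd}, their degrees are $d-10$, $d-4$ and $d-3$. We begin with the image of $x$ in $GK(X)$.

\begin{prop}\label{prop:GK}
The element $x\in\CH^{d-3}(X)$ satisfies $\phi(x)=0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:operations}($a$), $\phi(x)$ is represented by $\yk=\partial_{d-4}z_K$. It suffices to show that $\yk\in K(X)^{(d-1)}$.

As $\tau_i$ vanishes in $\CH(\bar X)$, we have $(\tau_i)_K\in K(\bar X)^{(i+1)}$ for $i=2,4$. So $\theta:=(\tau_2\tau_4)_K$ lies in $K(\bar X)^{(8)}$, and $z_K=\theta g_K$ lies in $K(\bar X)^{(d-2)}$. Now (\ref{eq:parity}) gives
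\begin{equation*}
\ch(\yk)=-2\ch_{d-1}(\theta g_K)=-2\ch_9(\theta)\ch_{d-10}(g_K)-2\ch_8(\theta)\ch_{d-9}(g_K).
\end{equation*}
The classes $\alpha=-2\ch_9(\theta)$ and $\beta=\ch_8(\theta)$ are integral. We have $\ch_{d-10}(g_K)=g$, and $-2\ch_{d-9}(g_K)=D_1g$ by (\ref{eq:parity}) and Lemma \ref{lem:operations}($a$). Hence
\begin{equation*}
\ch(\yk)=\alpha g+\beta D_1g=a\cdot l
\end{equation*}
for some $a\in\Z$. By (\ref{eq:line}) and the injectivity of $\ch$, we get $\yk=a\cdot\lk$.

To estimate $a$, multiply by $16e$. Since $el=p$ and $D_1g=e^N(New+D_1w)$,
\begin{equation*}
16a\cdot p=2e^{2^k}\cdot\big(8(\alpha+Ne\beta)\cdot w+8\beta\cdot D_1w\big).
\end{equation*}
Both $w$ and $D_1w$ are polynomials in $c_1,\ldots,c_n$, so the right-hand side lies in $C$ by Lemma \ref{lem:denominators}. By (\ref{eq:exterior}), $a$ is divisible by $2^{n-4}$. As $k\geq 4$, it is divisible by $\ind X=2^{n-k}$. Therefore $\yk=a\cdot\lk\in K(X)^{(d-1)}$ by (\ref{eq:transfer}).
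\end{proof}

It remains to see that $x$ is nonzero in the Chow ring.

\begin{prop}\label{prop:chow}
The element $x$ does not belong to $2\CH(X)$.
\end{prop}
\begin{proof}
Let $J\subset R$ be the ideal generated by $2$ and the kernel of $R\to\CH(\bar X)$. A homogeneous element of $J$ of degree $d$ agrees on $\bar X$ with twice a $0$-cycle from $X$. So its image under $\deg$ is divisible by $2\ind X$.

The ideal $J$ contains $c_1-2e$, $\tau_2$ and $\tau_4$, hence also $c_1$, $c_2$ and $c_4$. By (\ref{eq:crelation}), it contains $c_5^2$. A monomial in the $c_i$ of degree $3$, $5$ or $7$ with at least two factors involves $c_1$, $c_2$ or $c_4$. Since $\tau_i\equiv c_i$ modulo $2R$, formula (\ref{eq:newton}) yields
\begin{equation*}
D_1\tau_2\equiv c_3,\qquad D_3\tau_2\equiv D_1\tau_4\equiv c_5,\qquad D_3\tau_4\equiv c_7\mod J.
\end{equation*}
Expand $D_3x=D_3D_1(\tau_2\tau_4g)$ by the Leibniz rule. The terms that retain a factor $\tau_2$ or $\tau_4$ lie in $J$, so
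\begin{equation*}
D_3x\equiv(D_1\tau_2\cdot D_3\tau_4+D_3\tau_2\cdot D_1\tau_4)\,g\equiv(c_3c_7+c_5^2)\,g\equiv e^Nc_3c_7w\mod J.
\end{equation*}
By Proposition \ref{prop:odd} and (\ref{eq:index}), $\deg(D_3x)$ is an odd multiple of $\ind X$. Thus $D_3x\notin2\CH(X)$, and Lemma \ref{lem:operations}($b$) gives $x\notin2\CH(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Propositions \ref{prop:GK} and \ref{prop:chow}, $x$ is a nonzero element of the kernel of $\phi$.
\end{proof}

\begin{rem}\label{rem:other}
The same argument disproves Conjecture \ref{conjecture} for most spin groups. For arbitrary $n$, write $X_n$ and $C_n$ for $X$ and $C$, define $k=k(n)$ by $\ind X_n=2^{n-k}$, and put $N=2^k-1$. Suppose that
\begin{equation}\label{eq:criterion}
k\geq 4\quad\text{and}\quad 2^ke^Nc_3c_7\notin2C_n.
\end{equation}
Take for $w$ the complement of any square-free monomial occurring in $2^ke^Nc_3c_7$ modulo $2C_n$. Then Proposition \ref{prop:odd} holds by the last paragraph of its proof, and the proofs of Propositions \ref{prop:GK} and \ref{prop:chow} apply unchanged.

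By \cite[Theorem 0.1]{Totaro}, $k(n)=\lfloor\log_2(1+\dim X_n)\rfloor$, except that it is smaller by $1$ for certain $n=2^s+b$ with $0\leq b\leq s$. Let $m$ be the least integer with $k(m)=k(n)$. Then $2^{-k}\dim X_m\to1$ as $n\to\infty$. So for large $n$, the number $N$ is the only integer in $[0,\dim X_m]$ with at least $k$ nonzero binary digits. If $M$ has $r$ nonzero binary digits, then $2^re^M\in C_m$ by Lemma \ref{lem:denominators}, so the $0$-cycles in $e^MC_m$ have degree divisible by $2^{m-r}$. Since $\CH(X_m)$ is generated by $e$ and the $c_i$ \cite[Proposition 2.1]{Kar2018}, the equality $\ind X_m=2^{m-k}$ forces $2^ke^N\notin2C_m$.

Now suppose also that $n\geq m+10$. The relations (\ref{eq:crelation}) define $C_n$, and they say that $c(t)=\sum c_it^i$ satisfies $c(t)c(-t)=1$. Hence there is a ring homomorphism
\begin{equation*}
C_n\to C_m[\epsilon,\eta]/(\epsilon^2,\eta^2),\qquad c(t)\mapsto c(t)(1+\epsilon t^3)(1+\eta t^7).
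\end{equation*}
It sends $c_1$ to $c_1$, and therefore $2^ke^N=2^{k-N}c_1^N$ to $2^ke^N$. The coefficient of $\epsilon\eta$ in the image of $2^ke^Nc_3c_7$ is $2^ke^N\notin 2C_m$, so (\ref{eq:criterion}) holds. This leaves at most ten values of $n$ for each large $k$. Thus the conjecture fails for $\Spin(2n+1)$ for all but $O(\log T)$ of the integers $n\leq T$.
\end{rem}

\end{document}
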